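\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\title[Representations on the homology of real toric spaces]
{An elementary proof of the equivariant homology formula for real toric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho, Choi and Kaji described the rational homology of a real toric space, as a module over a finite group of symmetries, in terms of full subcomplexes of the underlying simplicial complex.
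We give a short proof of their theorem.
The isomorphism is induced by explicit maps from the real toric space to the suspensions of these subcomplexes.
Its equivariance is visible in the formula for the maps, and its bijectivity comes down, by the Mayer--Vietoris sequence, to the invertibility of a character table.
The proof works over every commutative ring in which $2$ is a unit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A recurring theme in toric topology is that invariants of a space can be read off from the combinatorial data which define it.
For a \emph{real toric space} $M^\R(K,\Lambda)$, these data are a simplicial complex $K$ and a matrix $\Lambda$ over $\Z_2$.
Examples include the real loci of smooth complete toric varieties and the small covers of \cite{DJ}.
The rational homology of $M^\R(K,\Lambda)$ is the sum of the shifted reduced homologies of the full subcomplexes $K_S$, where $S$ runs over the row space of $\Lambda$.
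This was found for small covers by Suciu and Trevisan (see \cite{Suciu}) and extended in \cite{CP1,CKT}.
Cho, Choi and Kaji \cite[Theorem~2.1]{CCK} proved that the formula holds as an isomorphism of $G$-modules for any group $G$ of symmetries of $(K,\Lambda)$.
The purpose of this paper is to give a simpler proof of their theorem (Theorem~\ref{thm:main}).

The original proof combines three results: the stable splitting of polyhedral products \cite{BBCG}, its equivariance on homology \cite{AlRaisi}, and the rational decomposition of a suspended real toric space \cite{CKT}.
The last of these rests in turn on Cai's cochain model \cite{Cai} and on the analysis of a Reynolds operator in \cite{CP1}.
The shortest earlier route known to us goes through a later paper of Choi and Park \cite[\S\S2--3]{CP2}.
They diagonalize the sign changes on the cubical cochains of the real moment-angle complex, identify each eigenspace with the simplicial cochains of some $K_S$, and pass to the quotient by the transfer theorem for possibly non-free actions.
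To bring in $G$, one must also compare the orientation signs with which a permutation acts on cubes and on simplices.
For free actions there are also the models of \cite{CaiChoi,Franz}, which are more elaborate because they see the prime $2$.

Our proof uses no chain model, transfer, orientation sign or stable splitting, and it never computes the homology of the real moment-angle complex.
We observe that the polynomials
\[
\prod_{i\in S}x_i \qquad\text{and}\qquad 1-x_i^2 \quad (i\in S)
\]
are, up to a common positive factor, the coordinates of a map from $M^\R(K,\Lambda)$ itself to the suspension of $K_S$.
These maps commute with permutations of the variables, so equivariance is automatic.
Their formula does not involve $K$, so the Mayer--Vietoris sequence reduces bijectivity to the case of a simplex.
There both sides lie in degree zero, and what remains is a character table.

Several ingredients are borrowed.
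Mapping a polyhedral product to one space for each full subcomplex, and testing the result on simplices, is the strategy of \cite{BBCG}.
Mayer--Vietoris induction on faces is standard; see \cite[\S3]{Franz} for its use on real toric spaces.
The elements of the row space already appear as characters in \cite{CP2}.
What we add is the choice of maps, which we have not found in the literature.
Unlike the collapsing maps of \cite{BBCG}, they are invariant under $\ker\Lambda$, and this is why one can work on the quotient from the start.

The complete proof is in Section~\ref{sec:main}.
As an application, in Section~\ref{sec:Weyl} we recover the description in \cite{CCK} of the Weyl group representations of types~$A$ and $B$ by poset homology.

Unless another ring is named, homology has coefficients in a fixed commutative ring $\Bbbk$ in which $2$ is a unit.
The theorem of \cite{CCK} is the case $\Bbbk=\Q$.

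\section{Finite group actions and maps to suspensions}\label{sec:main}
We first recall the spaces involved, then define the maps, and finally state and prove the theorem.

A \emph{simplicial complex} $K$ on $[m]=\{1,\ldots,m\}$ is a family of subsets of $[m]$ which contains $\emptyset$ and is closed under taking subsets.
We do not require every singleton to be a face.
For $S\subset[m]$, put $K_S=\{\sigma\in K\mid\sigma\subset S\}$.
The \emph{real moment-angle complex} of $K$ is
\[
\RZ_K=\{x\in[-1,1]^m\mid F(x)\in K\},\qquad\text{where } F(x)=\{i\in[m]\mid x_i^2\neq1\}.
\]
An element $a\in\Z_2^m$ acts on it by the sign change $(ax)_i=(-1)^{a_i}x_i$.
For any $n\times m$ matrix $\Lambda$ over $\Z_2$, the \emph{real toric space} is $M^\R(K,\Lambda)=\RZ_K/\ker\Lambda$.
The action of $\ker\Lambda$ need not be free.

We view vectors in $\Z_2^m$ as subsets of $[m]$, and write $x_S=\prod_{i\in S}x_i$, with $x_\emptyset=1$.
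Since $(ax)_S=(-1)^{|a\cap S|}x_S$, the monomial $x_S$ is invariant under $\ker\Lambda$ exactly when $S$ lies in $(\ker\Lambda)^\perp$, which is the row space $\row\Lambda$.
A permutation $g$ of $[m]$ acts on $\R^m$ and on $\Z_2^m$ by $(gx)_{g(i)}=x_i$, and $P_g$ denotes its matrix.
The permutations preserving $K$ form the group $\Aut(K)$, which acts on $\RZ_K$.

We realize the suspension of a simplicial complex $L$ on $[m]$, that is, its join with two points, as
\[
\Sigma L=\Bigl\{(t,y)\in\R\times\R_{\ge0}^m \Bigm| |t|+\sum_i y_i=1,\ \supp y\in L\Bigr\},
\]
with base point $p=(-1,0)$.
The suspension isomorphism
\begin{equation}\label{eq:susp}
H_\ast(\Sigma L,p)\cong\widetilde H_{\ast-1}(L)
\end{equation}
is natural for simplicial maps.
It includes the case $L=\{\emptyset\}$, where $\Sigma L=\{\pm1\}$ and $\widetilde H_{-1}(L)=\Bbbk$.

Let $\e_1,\ldots,\e_m$ be the standard basis of $\R^m$.
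For $S\in\row\Lambda$, define
\begin{equation}\label{eq:map}
f_S\colon M^\R(K,\Lambda)\longrightarrow\Sigma K_S,\qquad
f_S(x)=\frac{\bigl(x_S,\ \sum_{i\in S}(1-x_i^2)\,\e_i\bigr)}{|x_S|+\sum_{i\in S}(1-x_i^2)}.
\end{equation}
The denominator is positive, for if $\sum_{i\in S}(1-x_i^2)=0$ then $|x_S|=1$.
The second component has support $F(x)\cap S\in K_S$, and the whole expression is invariant under $\ker\Lambda$.
Hence $f_S$ is well defined and continuous.

\begin{thm}[{\cite[Theorem~2.1]{CCK} for $\Bbbk=\Q$}]\label{thm:main}
For a subgroup $G\subset\Aut(K)$, the following are equivalent:
\begin{enumerate}
\item $\ker\Lambda P_g^{-1}=\ker\Lambda$ for all $g\in G$;
\item for all $g\in G$, one has $\Lambda P_g^{-1}=A_g\Lambda$ for some $n\times n$ matrix $A_g$.
\end{enumerate}
When they hold, the $G$-action on $\RZ_K$ descends to $M^\R(K,\Lambda)$, and the maps $f_S$ induce an isomorphism of $G$-modules
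\begin{equation}\label{eq:main}
\Phi_K\colon H_\ast(M^\R(K,\Lambda))\longrightarrow
\bigoplus_{S\in\row\Lambda}H_\ast(\Sigma K_S,p)\cong
\bigoplus_{S\in\row\Lambda}\widetilde H_{\ast-1}(K_S), \tag{$\ast$}
\end{equation}
where $g\in G$ acts on the right through the simplicial maps $g\colon K_S\to K_{gS}$.
\end{thm}

\begin{proof}
\emph{The action of $G$.}
Note that $\ker\Lambda P_g^{-1}=g(\ker\Lambda)$.
Matrices with the same kernel have the same row space, so (1) implies (2).
Conversely, (2) gives $\ker\Lambda\subset g(\ker\Lambda)$, and these finite sets have the same size.
Under these conditions $G$ preserves $\ker\Lambda$ and $\row\Lambda$, and its action descends because $g(ax)=(ga)(gx)$.
Writing $g(t,y)=(t,gy)$ for the suspension of $g\colon K_S\to K_{gS}$, we read off from \eqref{eq:map} that
\[
f_{gS}(gx)=g\,f_S(x).
\]
Thus $\Phi_K$ is $G$-equivariant.
We now forget $G$, fix $\Lambda$, write $M_K=M^\R(K,\Lambda)$, and show that $\Phi_K$ is bijective for every simplicial complex $K$ on $[m]$, by induction on the number of faces.

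\smallskip
\emph{The case of a simplex.}
Let $K=2^\sigma$ consist of all subsets of some $\sigma\subset[m]$, possibly empty.
Then $\RZ_K=[-1,1]^\sigma\times\{\pm1\}^{[m]\setminus\sigma}$.
Scaling the first factor to $0$ commutes with sign changes, so $M_K$ deformation retracts onto the finite set
\[
B=\{\pm1\}^{[m]\setminus\sigma}/\ker\Lambda.
\]
This is a quotient group of $\{\pm1\}^{[m]\setminus\sigma}$.
Its characters are the $\ker\Lambda$-invariant characters of $\{\pm1\}^{[m]\setminus\sigma}$, namely the monomials $x_S$ with $S\in\row\Lambda$ and $S\cap\sigma=\emptyset$.

On the other side, $K_S=2^{S\cap\sigma}$.
If $S\cap\sigma\ne\emptyset$, then $\Sigma K_S$ is contractible.
If $S\cap\sigma=\emptyset$, then $\Sigma K_S=\{\pm1\}$, $p=-1$ and $f_S(x)=x_S$.
So both sides of \eqref{eq:main} are concentrated in degree $0$, where $\Phi_K$ is given by the square matrix
\[
\left(\frac{1+\chi(b)}{2}\right)_{\chi,\,b},
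\]
with a row for each character $\chi$ of $B$ and a column for each $b\in B$.
The row of the trivial character consists of ones.
Double each of the other rows and subtract this row from it.
These operations are invertible over $\Bbbk$, and they produce the character table $T=(\chi(b))$.
By orthogonality $TT^{\mathsf T}=|B|\cdot\mathrm{Id}$, and $|B|$ is a power of $2$.
Hence $\Phi_K$ is bijective.

\smallskip
\emph{The inductive step.}
If $K$ is not a simplex, choose a maximal face $\sigma$.
Then $K$ is the union of the proper subcomplexes $L=K\setminus\{\sigma\}$ and $N=2^\sigma$.
Since $F(x)$ depends only on the orbit of $x$, we have
\[
M_K=M_L\cup M_N,\qquad M_{L\cap N}=M_L\cap M_N.
\]
Likewise $\Sigma K_S=\Sigma L_S\cup\Sigma N_S$ and $\Sigma(L\cap N)_S=\Sigma L_S\cap\Sigma N_S$.
Both are decompositions of a CW complex into subcomplexes.
For $M_K$, give $[-1,1]$ the vertices $-1,0,1$ and use the product cells of $[-1,1]^m$.
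Sign changes permute these cells, and a sign change which preserves a cell fixes it pointwise, so the cell structure passes to the quotient.

The formula \eqref{eq:map} does not depend on the complex, so $f_S$ restricts to the corresponding maps for $L$, $N$ and $L\cap N$.
Write $h_\ast(K)=\bigoplus_{S\in\row\Lambda}H_\ast(\Sigma K_S,p)$.
By naturality of the Mayer--Vietoris sequence \cite[\S2.2]{Hatcher}, we get a commutative diagram with exact rows
\[
\xymatrix@C=1.3em{
\cdots\ar[r]&H_k(M_{L\cap N})\ar[r]\ar[d]^{\Phi_{L\cap N}}
&H_k(M_L)\oplus H_k(M_N)\ar[r]\ar[d]^{\Phi_L\oplus\Phi_N}
&H_k(M_K)\ar[r]\ar[d]^{\Phi_K}
&H_{k-1}(M_{L\cap N})\ar[r]\ar[d]^{\Phi_{L\cap N}}&\cdots\\
\cdots\ar[r]&h_k(L\cap N)\ar[r]&h_k(L)\oplus h_k(N)\ar[r]&h_k(K)\ar[r]&h_{k-1}(L\cap N)\ar[r]&\cdots
}
\]
The maps $\Phi_L$, $\Phi_N$ and $\Phi_{L\cap N}$ are bijective by induction.
By the five lemma, so is $\Phi_K$.
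\end{proof}

\begin{ex}
Let $K$ consist of the proper subsets of $[n+1]$, where $n\ge1$, and let $\Lambda$ be the $n\times n$ identity matrix followed by a column of ones.
Then $\RZ_K$ is the boundary of a cube and $\ker\Lambda$ is generated by the antipodal map, so $M^\R(K,\Lambda)=\R P^n$ and we may take $G=\Sym_{n+1}$.
The row space consists of the subsets of even size, and $K_S$ is a nonempty simplex unless $S=\emptyset$ or $S=[n+1]$.
The first gives the trivial representation in degree $0$.
The second occurs only for odd $n$, and gives the sign representation $\widetilde H_{n-1}(K)$ in degree $n$.
As $H_1(\R P^2;\Z)\neq0$, the assumption that $2$ is a unit cannot be dropped.
\end{ex}

The next two remarks concern the results quoted in the original proof.

\begin{rem}
The decomposition of \cite[Theorem~1.2]{CKT} is now a consequence of Theorem~\ref{thm:main}.
Suppose that every singleton is a face of $K$, so that $M_K$ and the spaces $\Sigma K_S$ with $S\ne\emptyset$ are connected.
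Each $f_S$ sends the class of $(1,\ldots,1)$ to $(1,0)$.
Using these as base points, we add the suspensions of the $f_S$ and obtain a map of simply connected spaces
\[
\Sigma M_K\longrightarrow\bigvee_{\emptyset\neq S\in\row\Lambda}\Sigma^2K_S.
\]
The omitted map $f_\emptyset$ induces the augmentation of $H_\ast(M_K)$, so this map is an isomorphism on homology over $\Z[1/2]$.
It is therefore a homotopy equivalence rationally and at every odd prime.
\end{rem}

\begin{rem}
When $\ker\Lambda=0$, we may replace $x_S$ in \eqref{eq:map} by $\min_{i\in S}x_i$, taken to be $1$ for $S=\emptyset$.
The proof changes only in the matrix for a simplex.
Its $(S,b)$ entry is now $1$ if $S\subset\{i\mid b_i=1\}$ and $0$ otherwise, so it is unitriangular when subsets are ordered by size.
This gives the $\Aut(K)$-equivariant isomorphism $H_\ast(\RZ_K;\Z)\cong\bigoplus_{S\subset[m]}\widetilde H_{\ast-1}(K_S;\Z)$; compare \cite{BBCG,AlRaisi}.
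\end{rem}

\section{Weyl chambers of types \texorpdfstring{$A$ and $B$}{A and B}}\label{sec:Weyl}
Let $X^\R_R=M^\R(K_R,\Lambda_R)$ be the real toric variety given by the Weyl chambers of a root system of type $R$.
Here $K_R$ is the Coxeter complex, and the columns of $\Lambda_R$ are the primitive generators of the rays in the co-weight lattice, reduced mod $2$.
The Weyl group $W_R$ permutes these generators by automorphisms of the lattice, so condition (2) of Theorem~\ref{thm:main} holds.
The resulting representations were computed in \cite{Henderson} for type~$A$, and in \cite[\S3]{CCK} for types~$A$ and $B$.

In these two types the faces of $K_R$ are the chains, under inclusion, of the following sets $J$.
We write $[\pm n]=\{\pm1,\ldots,\pm n\}$.
\begin{itemize}
\item Type $A_n$: $J$ is a nonempty proper subset of $[n+1]$, and its column is its class in $\Z_2^{n+1}/\langle[n+1]\rangle$.
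We let $\mathcal I$ be the family of subsets of $[n+1]$ of even size.
\item Type $B_n$: $J$ is a nonempty subset of $[\pm n]$ with $J\cap-J=\emptyset$, and its column is $\{|j|\mid j\in J\}\in\Z_2^n$.
We let $\mathcal I$ be the family of subsets $I\subset[\pm n]$ with $I=-I$.
\end{itemize}
Applying linear functionals to the columns, we see in both cases that $\row\Lambda_R$ consists of the distinct sets
\[
S_I=\{J\mid |J\cap I|\text{ is odd}\}\qquad(I\in\mathcal I).
\]
Let $\mathcal P_I=\{J\in S_I\mid J\subset I\}$.
This poset is the odd rank selection of a Boolean algebra in type~$A$, and of the face poset of the boundary of a cross-polytope in type~$B$.
The homology of a poset means that of its complex of chains.

\begin{cor}[{cf.\ \cite[\S\S3.2--3.3]{CCK}}]
With $\mathbf 1$ denoting the trivial representation, there are isomorphisms of Weyl group modules
\begin{align*}
H_\ast(X^\R_{A_n})&\cong\bigoplus_{0\le2r\le n+1}
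\Ind_{\Sym_{2r}\times\Sym_{n+1-2r}}^{\Sym_{n+1}}\bigl(\widetilde H_{\ast-1}(\mathcal P_{[2r]})\otimes\mathbf 1\bigr),\\
H_\ast(X^\R_{B_n})&\cong\bigoplus_{0\le r\le n}
\Ind_{W_{B_r}\times W_{B_{n-r}}}^{W_{B_n}}\bigl(\widetilde H_{\ast-1}(\mathcal P_{[\pm r]})\otimes\mathbf 1\bigr).
\end{align*}
\end{cor}

\begin{proof}
The full subcomplex of $K_R$ on $S_I$ is the complex of chains of the poset $S_I$.
The map $J\mapsto J\cap I$ is an order-preserving retraction of $S_I$ onto $\mathcal P_I$, and $J\cap I\subset J$.
Order-preserving maps $u,v$ with $u\le v$ pointwise are homotopic \cite[\S1.3]{Quillen}, so the inclusion $\mathcal P_I\subset S_I$ is a homotopy equivalence.
These inclusions commute with $W_R$, and Theorem~\ref{thm:main} gives
$H_\ast(X^\R_R)\cong\bigoplus_{I\in\mathcal I}\widetilde H_{\ast-1}(\mathcal P_I)$ as $W_R$-modules.
The orbits in $\mathcal I$ are represented by the sets $[2r]$ in type~$A$ and $[\pm r]$ in type~$B$.
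Their stabilizers are the displayed products, and the second factor fixes $\mathcal P_I$ pointwise.
\end{proof}

\begin{rem}
Over $\Q$, the modules $\widetilde H_\ast(\mathcal P_I)$ were determined by Solomon \cite{Solomon} and Stanley \cite{Stanley}.
The irreducible decompositions are obtained from their results by the Pieri rule in \cite[\S\S3.2--3.3]{CCK}, and we have nothing to add to that step.
\end{rem}

\end{document}
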